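\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{The number of Latin hypercubes of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q(n,k)$ be the number of $n$-ary quasigroups, or Latin $n$-cubes, of order $k$. We prove that $\log Q(n,k)\le (k/2)^n e^{O(\sqrt n\log n)}$ for every fixed $k$. For $k\ge5$ the best previous bound was $O((k-2)^n)$. This answers a question of Potapov and Krotov. It gives $\log\log Q(n,k)\sim n\log(k/2)$ for every even $k\ge4$, which was known only for $k=4$. We also show that for every $k\ge4$, even or odd, the smallest set of cells from which every Latin $n$-cube can be reconstructed has size $(k/2)^{n+o(n)}$. Both results hold for all frequency hypercubes. They follow from a new entropy inequality for integer points in tensor powers of a real subspace.
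\end{abstract}

\section{Introduction}

Write $[k]=\{1,\dots,k\}$. A \emph{line} of $[k]^n$ is a set of $k$ cells obtained by fixing all coordinates but one. A \emph{Latin $n$-cube}, or \emph{$n$-ary quasigroup}, of order $k$ is a map $[k]^n\to[k]$ that is bijective on every line. Let $Q(n,k)$ be their number. Throughout, $k$ is fixed, $n\to\infty$, and logarithms are natural unless a base is shown.

More generally, let $\lambda=(\lambda_1,\dots,\lambda_m)$ be a tuple of $m\ge2$ positive integers with sum $k$. A \emph{frequency $n$-cube of type $\lambda$} is a map $[k]^n\to[m]$ that takes each value $i$ exactly $\lambda_i$ times on every line. Let $Q_\lambda(n)$ be their number. Latin cubes have type $(1,\dots,1)$. A set $T\subseteq[k]^n$ is a \emph{testing set} for type $\lambda$ if any two cubes of this type that agree on $T$ are equal. Let $t_\lambda(n)$ be the least size of a testing set. The set $[k-1]^n$ is testing, so trivially $t_\lambda(n)\le(k-1)^n$ and $\log Q_\lambda(n)=O((k-1)^n)$.

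\subsection*{Previous results}

One has $Q(n,2)=2$ and $Q(n,3)=3\cdot2^n$. Krotov and Potapov \cite{KP01,PK06} proved that $Q(n,4)\sim3^{n+1}2^{2^n+1}$. For $k\ge5$, even the asymptotics of $\log\log Q(n,k)$ has been unknown. To my knowledge, the best bounds were the following.

\begin{itemize}
\item Potapov and Krotov \cite{PK11} proved $\log Q(n,k)=O((k-2)^n)$ for $k\ge5$.
\item For even $k$, $\log_2Q(n,k)\ge(k/2)^n$; see \cite{KPS}. For odd $k\ge5$, $\log_2Q(n,k)\ge\bigl((k-1)(k-3)/4\bigr)^{n/2}$ by \cite{PK11}. For $k=5$ the bound $\Omega(3^{n/3})$ of \cite{KPS} is better.
\item For every type, Krotov and Potapov \cite{KP24} proved that $t_\lambda(n)$, and hence $\log Q_\lambda(n)$, is $O\bigl(((k-1)^3-1)^{n/3}\bigr)$. For $\lambda=(2,2)$, Shi, Wang, Li and Krotov \cite{SWLK} obtained $O(25^{n/3})$.
\end{itemize}

Potapov and Krotov \cite[Problem 2]{PK11} asked whether $\log Q(n,k)$ has the same exponential growth rate as $\mathrm{Trd}(n,k)$, the largest number of disjoint trades in a Latin $n$-cube. This number is at most $(k/2)^n$, with equality for even $k$. In particular, they asked whether
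\begin{equation}\label{eq:question}
\lim_{n\to\infty}\frac{\log_2\log_2Q(n,k)}{n}\le\log_2k-1,
\end{equation}
and noted that the limit was not known to exist. The asymptotics of $\log\log Q_\lambda(n)$ and the size of $t_\lambda(n)$ are posed as open problems in \cite{SWLK}. The opposite regime, with $n$ fixed and $k\to\infty$, is treated in \cite{LL,Kee}.

\subsection*{New results}

\begin{theorem}[Counting]\label{thm:count}
For every $k\ge2$ there is a constant $C_k$ such that, for all $n\ge2$ and all types $\lambda$ with sum $k$,
\[
\log Q_\lambda(n)\le(k/2)^n\exp\bigl(C_k\sqrt n\log n\bigr).
\]
If $k\ge4$ is even, then
\[
\log\log Q_\lambda(n)=n\log(k/2)+O(\sqrt n\log n).
\]
In particular, both statements hold for $Q(n,k)$.
\end{theorem}

Thus \eqref{eq:question} holds for every $k$, with the limit read as an upper limit. For even $k$ the limit exists, and the whole of \cite[Problem 2]{PK11} has an affirmative answer.

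\begin{theorem}[Reconstruction]\label{thm:test}
For every $k\ge4$ there is a constant $C_k$ such that, for all $n\ge2$ and all types $\lambda$ with sum $k$,
\[
(k/2)^n\le t_\lambda(n)\le(k/2)^n\exp\bigl(C_k\sqrt n\log n\bigr).
\]
The upper bound also holds for $k=2,3$, and a single set achieves it for all types at once.
\end{theorem}

The method applies to arbitrary linear conditions on lines. Let $V\subseteq\R^k$ be a nonzero subspace. A \emph{cover} of $V$ is a vector $w\in[0,1]^k$ such that
\[
\sum_{a:\,v_a\ne0}w_a\ge1\qquad\text{for every nonzero }v\in V.
\]
If every nonzero vector of $V$ has at least $d$ nonzero coordinates, then $w_a=1/d$ is a cover. Our main example is
\[
V_0=\{v\in\R^k:v_1+\dots+v_k=0\},\qquad w_a=1/2.
\]
Let $L_n(V)$ be the set of arrays $f:[k]^n\to\Z$ all of whose lines, read as vectors in $\R^k$, belong to $V$. These are the integer points of $V^{\otimes n}$, and $L_0(V)=\Z$. Let $N_n(V,B)$ be the number of $f\in L_n(V)$ with $\max_x|f(x)|\le B$.

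\begin{theorem}[Bounded integer points]\label{thm:lattice}
Let $w$ be a cover of $V$ and put $\tau=\sum_aw_a$. If $1\le B=B(n)\le e^{o(n)}$, then
\[
\log N_n(V,B)\le(\tau+o(1))^n.
\]
If also $B\ge n$, then $\log N_n(V_0,B)=(k/2+o(1))^n$ for every $k\ge2$.
\end{theorem}

The trivial bound has $\dim V$ in place of $\tau$. For $k=3$ and $B=1$, Theorem~\ref{thm:lattice} bounds the number of Latin bitrades of order $3$ by $\exp((3/2+o(1))^n)$. The bound in \cite{KP19} is $2^{\alpha^n}$ for some $\alpha<2$.

For odd $k\ge5$ we do not determine the growth rate of $\log Q(n,k)$ exactly. The limit points of $(\log Q(n,k))^{1/n}$ now lie between $\frac12\sqrt{(k-1)(k-3)}$ and $k/2$. These two numbers differ by less than $1.1$, whereas the previous gap grew like $k/2$.

\subsection*{Outline}

Cut a random array $F\in L_n(V_0)$ into parallel slices $F_1,\dots,F_k$. An inequality
\[
H(F)\le(\tfrac12+\varepsilon)\sum_aH(F_a)+\text{a small error}
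\]
for Shannon entropy would give the upper bounds by induction on $n$. To prove it, we pass to a distribution for which the left side minus the right side is largest. Such a distribution satisfies a hypercontractive inequality. A nonzero vector of $V_0$ has two coordinates comparable to its largest one, and $2(\frac12+\varepsilon)>1$. This forces every linear functional of the slices to have light tails.

A separate geometric argument orders the cells so that all but about $(k/2+k\varepsilon)^n$ of the entries are predicted well, in mean square, by linear combinations of earlier entries. The entries are integers and the errors have light tails, so rounding these predictions is almost always exactly right. Hence the whole entropy of the extremal distribution fits into the error term.

Several ingredients have known sources. Lemma~\ref{lem:extremal} is a form of the known connection between entropy inequalities and Brascamp--Lieb or hypercontractive inequalities \cite{CC,Nair}. Using the chain rule in a random order goes back to Radhakrishnan \cite{Rad}; see also \cite{LL}. Rounding Gram--Schmidt predictions is the idea of Babai's nearest plane algorithm \cite{Bab}. The step from counting by support size to a random testing set follows Karger's sampling argument for cuts \cite{Kar}. We prove everything we need from these sources.

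\section{The entropy inequality}

All random variables whose entropy we consider take finitely many values. We write $H$ for entropy and $D(\nu\|\mu)=\sum_\omega\nu(\omega)\log(\nu(\omega)/\mu(\omega))$ for relative entropy, which is nonnegative. Fix $k\ge2$, a nonzero subspace $V\subseteq\R^k$ and a cover $w$. Call $S\subseteq[k]$ \emph{heavy} if $\sum_{a\in S}w_a\ge1$. Supersets of heavy sets are heavy.

\begin{lemma}\label{lem:kappa}
There is $\kappa\in(0,1/2]$ such that for every nonzero $v\in V$ the set $\{a:|v_a|\ge\kappa\|v\|_\infty\}$ is heavy.
\end{lemma}

\begin{proof}
If $S$ is not heavy, no nonzero vector of $V$ is supported in $S$. Hence $\max_{a\notin S}|v_a|$ has a positive minimum on the compact set $\{v\in V:\|v\|_\infty=1\}$. Take $\kappa\le1/2$ positive and smaller than all these finitely many minima.
\end{proof}

For $V_0$ one can take $\kappa=1/k$. Given $0<\varepsilon\le1/2$, define
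\begin{gather*}
c_a=w_a+\varepsilon\quad(a\in[k]),\qquad c(x)=\prod_{i=1}^nc_{x_i}\quad(x\in[k]^n),\\
p=2\kappa^{-2}\log(2k/\varepsilon),\qquad A=2^{k+1}\kappa^{-2p},\qquad K=3k\,2^pA^{p/\varepsilon}k^{p/2}\varepsilon^{-1}.
\end{gather*}
The empty product is $1$. The numbers $p,A,K$ do not depend on $n$. We have $p\ge2$ and
\begin{equation}\label{eq:constants}
(1-\kappa^2)^{p/2}\le\frac{\varepsilon}{2k},\qquad \log K=O\bigl(\varepsilon^{-1}\log^2(1/\varepsilon)\bigr),
\end{equation}
where the implied constant depends only on $k$ and $\kappa$.

\begin{theorem}\label{thm:entropy}
For every $n\ge0$ and every random element $F$ of $L_n(V)$ taking finitely many values,
\[
H(F)\le\sum_{x\in[k]^n}c(x)\Bigl(H(F(x))+nK\,\E|F(x)|^p\Bigr).
\]
\end{theorem}

The proof occupies Sections~\ref{sec:extremal}--\ref{sec:proof}.

\section{Extremal distributions have light tails}\label{sec:extremal}

Call a tuple of random variables $(X_1,\dots,X_k)$ \emph{hypercontractive} if, for all sets $E_1,\dots,E_k$,
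\begin{equation}\label{eq:hyper}
\P(X_a\in E_a\text{ for all }a)\le\prod_{a=1}^k\P(X_a\in E_a)^{c_a}.
\end{equation}
If $(X_1,\dots,X_k)$ is hypercontractive, then so is $(g_1(X_1),\dots,g_k(X_k))$ for any functions $g_a$.

\begin{lemma}\label{lem:extremal}
Let $\Omega$ be a nonempty finite set of $k$-tuples and let $U:\Omega\to\R$. For a distribution $\nu$ on $\Omega$ with marginals $\nu_1,\dots,\nu_k$, put
\[
J(\nu)=H(\nu)-\sum_ac_aH(\nu_a)-\E_\nu U.
\]
Then $J$ attains its maximum, and a tuple whose distribution maximizes $J$ is hypercontractive.
\end{lemma}

\begin{proof}
The function $J$ is continuous on a compact simplex, so it attains its maximum. Let $\mu$ be any maximizer. On the support of $\mu$ define
\[
G(\omega)=-\log\mu(\omega)+\sum_ac_a\log\mu_a(\omega_a)-U(\omega),
\]
so that $\E_\mu G=J(\mu)$. Let $\nu$ be a distribution whose support is contained in that of $\mu$. Then $\mu+t(\nu-\mu)$ is a distribution for all small $t$ of either sign. The derivative of $J(\mu+t(\nu-\mu))$ at $t=0$ is $\E_\nu G-\E_\mu G$, and it must vanish. Thus $\E_\nu G=J(\mu)$. Directly from the definitions,
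\[
J(\nu)=\E_\nu G-D(\nu\|\mu)+\sum_ac_aD(\nu_a\|\mu_a).
\]
Since $J(\nu)\le J(\mu)$, we obtain
\begin{equation}\label{eq:KL}
\sum_ac_aD(\nu_a\|\mu_a)\le D(\nu\|\mu).
\end{equation}

Let $E=\{\omega\in\Omega:\omega_a\in E_a\text{ for all }a\}$. We may assume $\mu(E)>0$. Take $\nu=\mu(\,\cdot\mid E)$, so that $D(\nu\|\mu)=-\log\mu(E)$. Since $\nu_a$ is supported in $E_a$,
\[
D(\nu_a\|\mu_a)=D\bigl(\nu_a\,\big\|\,\mu_a(\,\cdot\mid E_a)\bigr)-\log\mu_a(E_a)\ge-\log\mu_a(E_a).
\]
Substituting in \eqref{eq:KL} gives \eqref{eq:hyper}.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $Y=(Y_1,\dots,Y_k)$ be a hypercontractive random vector taking finitely many values, all in $V$. Then
\[
\bigl(\E\|Y\|_\infty^{2p}\bigr)^{1/2}\le A^{p/\varepsilon}\bigl(\E\|Y\|_\infty^2\bigr)^{p/2}.
\]
\end{lemma}

\begin{proof}
Put $M=\|Y\|_\infty$, $\sigma=(\E M^2)^{1/2}$ and $u(t)=\P(M>t)$. We may assume $\sigma>0$. If $M>t>0$, then $\{a:|Y_a|>\kappa t\}$ is heavy by Lemma~\ref{lem:kappa}. For a fixed heavy set $S$ we have $\sum_{a\in S}c_a\ge1+\varepsilon$, so \eqref{eq:hyper} gives
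\[
\P(|Y_a|>\kappa t\text{ for all }a\in S)\le\prod_{a\in S}u(\kappa t)^{c_a}\le u(\kappa t)^{1+\varepsilon}.
\]
A union bound over $S$ yields
\begin{equation}\label{eq:tail}
u(t)\le2^ku(\kappa t)^{1+\varepsilon}\qquad(t>0).
\end{equation}

Let $t_j=\kappa^{-j}A^{1/(2\varepsilon)}\sigma$ for $j\ge0$. Markov's inequality gives $u(t_j)\le\sigma^2/t_j^2\le A^{-1/\varepsilon}$. Hence, by \eqref{eq:tail},
\[
u(t_{j+1})\le2^kA^{-1}u(t_j)=\tfrac12\kappa^{2p}u(t_j),
\]
and so $u(t_j)\le2^{-j}\kappa^{2pj}$. Therefore
\[
\E M^{2p}\le t_0^{2p}+\sum_{j\ge0}t_{j+1}^{2p}u(t_j)\le(1+2\kappa^{-2p})t_0^{2p}\le A^{1+p/\varepsilon}\sigma^{2p}\le A^{2p/\varepsilon}\sigma^{2p}.\qedhere
\]
\end{proof}

\section{An order in which most entries are predictable}

Let $\cH$ be a finite-dimensional real inner product space. Call $b:[k]^m\to\cH$ a \emph{$V$-array} if, for every $h\in\cH$, all lines of the real array $x\mapsto\langle h,b(x)\rangle$ belong to $V$. Fixing some coordinates of a $V$-array gives a $V$-array. So does applying one orthogonal projection to all its entries.

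\begin{lemma}\label{lem:line}
There is a random linear order $\prec$ on $[k]$, whose distribution depends only on $w$ and $\varepsilon$, such that every one-dimensional $V$-array $(b_1,\dots,b_k)$ satisfies
\[
\E\sum_a\dist\bigl(b_a,\spn\{b_j:j\prec a\}\bigr)^p\le\sum_ac_a\|b_a\|^p.
\]
\end{lemma}

\begin{proof}
Give each $a\in[k]$ an independent exponential random time with rate $r_a=w_a+\varepsilon/2$, and order $[k]$ by increasing times. (For $V_0$ this is a uniformly random order.) If $S$ is heavy and $a\in S$, then $a$ is the first element of $S$ with probability $r_a/\sum_{j\in S}r_j\le r_a$.

Write $\delta_a$ for the distance in the statement and put $M=\max_j\|b_j\|$. Fix $a$ with $b_a\ne0$. The vector $v=(\langle b_a,b_j\rangle)_{j\in[k]}$ lies in $V$, and $\|v\|_\infty\ge v_a=\|b_a\|^2$. So the set
\[
S=\{j:|\langle b_a,b_j\rangle|\ge\kappa\|b_a\|^2\}
\]
contains $a$, and it is heavy by Lemma~\ref{lem:kappa}.

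If $a$ is first in $S$, we use $\delta_a\le\|b_a\|$. Otherwise some $j\in S$ precedes $a$. Then $b_j\ne0$ and, with $s=\|b_a\|^2/M^2\le1$,
\[
\delta_a^2\le\|b_a\|^2-\frac{\langle b_a,b_j\rangle^2}{\|b_j\|^2}\le M^2(s-\kappa^2s^2)\le(1-\kappa^2)M^2.
\]
The last step holds because $s-\kappa^2s^2$ is increasing on $[0,1]$ for $\kappa\le1/2$. By \eqref{eq:constants},
\[
\E\delta_a^p\le r_a\|b_a\|^p+\frac{\varepsilon}{2k}M^p.
\]
This also holds if $b_a=0$. Sum over $a$ and use $M^p\le\sum_a\|b_a\|^p$.
\end{proof}

\begin{lemma}\label{lem:order}
For every $m\ge0$ and every $V$-array $b:[k]^m\to\cH$ there is a linear order $\prec$ on $[k]^m$ such that
\[
\sum_{x}\dist\bigl(b(x),\spn\{b(z):z\prec x\}\bigr)^p\le\sum_xc(x)\|b(x)\|^p.
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ the two sides are equal. For $m\ge1$ write $x=(a,y)$ with $a\in[k]$ and $y\in[k]^{m-1}$. Order $[k]$ randomly as in Lemma~\ref{lem:line}. Let
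\[
W_a=\spn\{b(j,z):j\prec a,\ z\in[k]^{m-1}\},
\]
and let $b'_a(y)$ be the orthogonal projection of $b(a,y)$ onto $W_a^\perp$. Since $W_a$ contains $b(j,y)$ for all $j\prec a$,
\[
\|b'_a(y)\|\le\dist\bigl(b(a,y),\spn\{b(j,y):j\prec a\}\bigr).
\]
Apply Lemma~\ref{lem:line} to each line $b(\cdot,y)$, multiply by $c(y)$, and sum over $y$. The same random order serves for all $y$, so some fixed order of $[k]$ satisfies
\begin{equation}\label{eq:step}
\sum_{a,y}c(y)\|b'_a(y)\|^p\le\sum_{a,y}c_ac(y)\|b(a,y)\|^p.
\end{equation}

Fix this order. Each $b'_a$ is a $V$-array of dimension $m-1$. Let $\prec_a$ be the order on $[k]^{m-1}$ that the induction hypothesis gives for it. Declare $(j,z)\prec(a,y)$ if $j\prec a$, or if $j=a$ and $z\prec_ay$. The entries preceding $b(a,y)$ span the orthogonal sum of $W_a$ and $\spn\{b'_a(z):z\prec_ay\}$. Hence the distance from $b(a,y)$ to their span equals
\[
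\dist\bigl(b'_a(y),\spn\{b'_a(z):z\prec_ay\}\bigr).
\]
By the choice of the orders $\prec_a$, the sum of the $p$th powers of these distances is at most the left side of \eqref{eq:step}.
\end{proof}

\section{Proof of the entropy inequality}\label{sec:proof}

We need a standard estimate for integer random variables.

\begin{lemma}\label{lem:integer}
Let $Z$ be an integer random variable and put $q=\E|Z|$. For $0<\rho<1$,
\begin{equation}\label{eq:geometric}
H(Z)\le\log\frac{1+\rho}{1-\rho}+q\log\frac1\rho.
\end{equation}
Moreover, $H(Z)\le3\sqrt q$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:geometric} says that the relative entropy of $Z$ with respect to the distribution $z\mapsto\frac{1-\rho}{1+\rho}\rho^{|z|}$ on $\Z$ is nonnegative. The second claim is trivial for $q=0$. For $q>0$, take $\rho=q/(1+q)$ and use $\log(1+t)\le\sqrt t$ to get
\[
H(Z)\le\log(1+2q)+q\log(1+1/q)\le(\sqrt2+1)\sqrt q.\qedhere
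\]
\end{proof}

For $n\ge1$, identify $f\in L_n(V)$ with the tuple $(f_1,\dots,f_k)$ of its slices $f_a=f(a,\cdot)\in L_{n-1}(V)$. Put
\[
U(f)=K\sum_{x\in[k]^n}c(x)|f(x)|^p.
\]

\begin{proposition}\label{prop:hyper}
Let $n\ge1$, and let $F$ be a random element of $L_n(V)$ whose tuple of slices $(F_1,\dots,F_k)$ is hypercontractive. Then $H(F)\le\E U(F)$.
\end{proposition}

\begin{proof}
Let $\cH$ be the space of $\R^k$-valued random vectors that are functions of $F$, with inner product $\langle X,X'\rangle=\E\sum_aX_aX'_a$. For $y\in[k]^{n-1}$ put
\[
b(y)=(F(1,y),\dots,F(k,y))\in\cH.
\]
For each $h\in\cH$, the array $y\mapsto\langle h,b(y)\rangle$ is a real linear combination of slices of elements of $L_n(V)$. So $b$ is a $V$-array. Order $[k]^{n-1}$ by Lemma~\ref{lem:order}. Let
\[
P(y)=\sum_{z\prec y}\alpha_{yz}b(z)
\]
be the orthogonal projection of $b(y)$ onto the span of the earlier entries, and put $R(y)=b(y)-P(y)$. The coefficients $\alpha_{yz}$ are nonrandom real numbers. With norms taken in $\cH$, Lemma~\ref{lem:order} says that
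\begin{equation}\label{eq:residual}
\sum_y\|R(y)\|^p\le\sum_yc(y)\|b(y)\|^p.
\end{equation}

\emph{The errors have light tails.} Each $b(z)$ is a line of $F$, so it takes its values in $V$. Hence $R(y)$ takes its values in $V$. Its $a$th coordinate
\[
R_a(y)=F(a,y)-\sum_{z\prec y}\alpha_{yz}F(a,z)
\]
is a function of the slice $F_a$ alone, so $R(y)$ is hypercontractive. Since $\E\|R(y)\|_\infty^2\le\|R(y)\|^2$, Lemma~\ref{lem:moment} gives, for every $a$,
\begin{equation}\label{eq:light}
\bigl(\E|R_a(y)|^{2p}\bigr)^{1/2}\le A^{p/\varepsilon}\|R(y)\|^p.
\end{equation}

\emph{Rounding.} Let $\widehat P_a(y)$ be the integer nearest to the $a$th coordinate $P_a(y)$ of $P(y)$, with ties rounded down. Put $Z_a(y)=F(a,y)-\widehat P_a(y)$. Since $F(a,y)$ is an integer,
\[
|\widehat P_a(y)-P_a(y)|\le|F(a,y)-P_a(y)|=|R_a(y)|,
\]
and so $|Z_a(y)|\le2|R_a(y)|$. Since $Z_a(y)$ is an integer, also $|Z_a(y)|\le|Z_a(y)|^{2p}$. Lemma~\ref{lem:integer} and \eqref{eq:light} now give
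\[
H(Z_a(y))\le3\bigl(\E|2R_a(y)|^{2p}\bigr)^{1/2}\le3\cdot2^pA^{p/\varepsilon}\|R(y)\|^p.
\]

\emph{Summation.} The integers $Z_a(y)$ determine $F$. Indeed, once the values of $b(z)$ for $z\prec y$ are known, so is $P(y)$, and then $F(a,y)=\widehat P_a(y)+Z_a(y)$. By subadditivity of entropy and \eqref{eq:residual},
\[
H(F)\le\sum_{a,y}H(Z_a(y))\le3k\,2^pA^{p/\varepsilon}\sum_yc(y)\|b(y)\|^p.
\]
Finally, since $p\ge2$ and $c_a\ge\varepsilon$,
\[
\|b(y)\|^p\le k^{p/2}\max_a\bigl(\E F(a,y)^2\bigr)^{p/2}\le k^{p/2}\varepsilon^{-1}\sum_ac_a\E|F(a,y)|^p.
\]
By the definition of $K$, the last two displays give $H(F)\le\E U(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For $n=0$ there is equality. Let $n\ge1$, let $\nu$ be the distribution of $F$, and let $\Omega\subset L_n(V)$ be its support. Let $\mu$ maximize the functional $J$ of Lemma~\ref{lem:extremal} for this $\Omega$ and the function $U$ above. Under $\mu$ the slices are hypercontractive. Since entropies are nonnegative, Proposition~\ref{prop:hyper} gives
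\[
J(\nu)\le J(\mu)\le H(\mu)-\E_\mu U\le0.
\]
That is,
\[
H(F)\le\sum_ac_aH(F_a)+K\sum_xc(x)\E|F(x)|^p.
\]
By induction on $n$,
\[
H(F_a)\le\sum_{y\in[k]^{n-1}}c(y)\Bigl(H(F(a,y))+(n-1)K\,\E|F(a,y)|^p\Bigr).
\]
Substituting this and using $c_ac(y)=c(a,y)$ completes the proof.
\end{proof}

\section{Counting and reconstruction}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
\emph{Upper bound.} Let $k\ge2$, $V=V_0$ and $w_a=1/2$. Call $f\in L_n(V_0)$ a \emph{bitrade} if its entries lie in $\{0,\pm1\}$, and call the number of nonzero entries its \emph{weight}. A nonzero bitrade has at least two nonzero slices, so by induction its weight is at least $2^n$.

We first count the bitrades of weight $s\ge1$. If there are any, let $F$ be uniformly distributed on them. Then $\sum_x\E|F(x)|=\sum_x\E|F(x)|^p=s$. Apply \eqref{eq:geometric} with $\rho=k^{-n}\le1/2$, for which $\log\frac{1+\rho}{1-\rho}\le4\rho$. This gives
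\[
\sum_xH(F(x))\le4+sn\log k\le s(4+n\log k).
\]
By Theorem~\ref{thm:entropy}, there are at most $e^{\theta s}$ bitrades of weight $s$, where
\[
\theta=(\tfrac12+\varepsilon)^n(4+n\log k+nK).
\]
Choose $\varepsilon=(\log n)/(2\sqrt n)$, which lies in $(0,1/2]$ for all $n\ge2$. Then $(1+2\varepsilon)^n\le e^{\sqrt n\log n}$, and $\log K=O(\sqrt n\log n)$ by \eqref{eq:constants}. Hence
\begin{equation}\label{eq:theta}
4+n\log k\le2^n\theta\le\exp\bigl(O(\sqrt n\log n)\bigr).
\end{equation}

We claim that some set $T$ with $|T|\le4\theta k^n$ meets the support of every nonzero bitrade. If $2\theta\ge1$, take $T=[k]^n$. Otherwise put each cell in $T$ independently with probability $2\theta$. The probability that $T$ misses the support of some nonzero bitrade is at most
\[
\sum_{s=2^n}^{k^n}e^{\theta s}(1-2\theta)^s\le k^ne^{-2^n\theta}\le e^{-4}.
\]
Also $\P(|T|>4\theta k^n)\le1/2$ by Markov's inequality. This proves the claim.

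Let $f\ne g$ be frequency cubes of the same type. For some symbol $i$, the array $\mathbf 1_{f=i}-\mathbf 1_{g=i}$ is a nonzero bitrade. So $f$ and $g$ differ on $T$. Thus $T$ is testing for every type, and \eqref{eq:theta} bounds its size as required.

\emph{Lower bound.} Let $k\ge4$. The rows $(1,2,3,\dots,k)$ and $(2,1,4,\dots,k,3)$ form a $2\times k$ Latin rectangle. Every Latin rectangle extends to a Latin square \cite{Hall}, so there is a quasigroup operation $*$ on $[k]$ under which $\{1,2\}$ is closed. The Latin cube
\[
f(x)=(\cdots((x_1*x_2)*x_3)\cdots)*x_n
\]
maps $\{1,2\}^n$ into $\{1,2\}$. Exchanging the values $1$ and $2$ on $\{1,2\}^n$ gives another Latin cube $f'$. Choose $\varphi:[k]\to[m]$ with $|\varphi^{-1}(i)|=\lambda_i$ for all $i$ and $\varphi(1)\ne\varphi(2)$. Then $\varphi\circ f$ and $\varphi\circ f'$ have type $\lambda$ and differ exactly on $\{1,2\}^n$.

Permuting $[k]$ separately in each coordinate, we see that a testing set $T$ must meet every box $I_1\times\dots\times I_n$ with all $|I_j|=2$. A uniformly random such box contains a given cell with probability $(2/k)^n$. Hence $|T|(2/k)^n\ge1$.
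\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bound follows from $Q_\lambda(n)\le k^{t_\lambda(n)}$ and Theorem~\ref{thm:test}.

For $k=2\ell$ we recall the known lower bound (see \cite{KPS}). Identify $[k]$ with $\Z_\ell\times\Z_2$. For any $g:\Z_\ell^n\to\Z_2$, the map
\[
f_g\bigl((u_1,v_1),\dots,(u_n,v_n)\bigr)=\Bigl(\sum_iu_i,\ g(u_1,\dots,u_n)+\sum_iv_i\Bigr)
\]
is a Latin cube. Choose $\varphi:\Z_\ell\times\Z_2\to[m]$ with fibres of sizes $\lambda_1,\dots,\lambda_m$ and $\varphi(0,0)\ne\varphi(0,1)$. Then $\varphi\circ f_g$ has type $\lambda$, and it determines $g$ on the $\ell^{n-1}$ points with $\sum_iu_i=0$. So $\log_2Q_\lambda(n)\ge(k/2)^{n-1}$. Together with the upper bound, this gives the asymptotic formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Apply Theorem~\ref{thm:entropy} to the uniform distribution on the arrays being counted. Since $\sum_xc(x)=(\tau+k\varepsilon)^n$,
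\[
\log N_n(V,B)\le(\tau+k\varepsilon)^n\bigl(\log(2B+1)+nKB^p\bigr).
\]
For fixed $\varepsilon$ the last factor is $e^{o(n)}$. Letting $\varepsilon\to0$ proves the upper bound.

For the lower bound, let $e_1,\dots,e_k$ be the standard basis of $\R^k$. Let $v=e_a-e_b$, where $(a,b)$ is a uniformly random ordered pair of distinct elements of $[k]$. The matrix $\E\,vv^{\mathsf T}$ is $2/(k-1)$ times the orthogonal projection onto $V_0$. So $\E\langle v,v'\rangle^2=4/(k-1)$ for an independent copy $v'$.

Put $M=\lfloor(k/2)^n\rfloor\le(k-1)^n$. Let $u_1,\dots,u_M\in L_n(V_0)$ be independent, each a tensor product of $n$ independent copies of $v$. Their Gram matrix $\Gamma$ satisfies $\tr\Gamma=M2^n$ and
\[
\E\tr\Gamma^2\le M4^n+M^2\frac{4^n}{(k-1)^n}\le2M4^n.
\]
With probability at least $1/2$ we have $\tr\Gamma^2\le4M4^n$. In that case the Cauchy--Schwarz inequality gives $\operatorname{rank}\Gamma\ge(\tr\Gamma)^2/\tr\Gamma^2\ge M/4$. The probability that some cell lies in the supports of at least $n$ of the $u_i$ is at most
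\[
k^n\binom Mn(2/k)^{n^2}\le\frac{k^n}{n!}=o(1).
\]
So for large $n$ there are at least $M/4$ linearly independent bitrades such that every cell lies in fewer than $n$ of their supports. Their subset sums are distinct and have entries of absolute value at most $n$. Hence $\log_2N_n(V_0,n)\ge M/4$, which completes the proof.
\end{proof}

\end{document}
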